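\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}{Remark}
\newcommand{\ov}{\overline}
\newcommand{\pf}{\noindent{\bf Proof}. }
\newcommand{\qed}{{\it Q.E.D.}\medskip}

\begin{document}

\title{Compact almost K\"ahler Einstein four-manifolds of neutral signature}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the Goldberg conjecture for compact 4-manifolds with metrics of signature $(2,2)$. Every almost K\"ahler Einstein structure on such a manifold satisfies a sharp inequality between the volume and the characteristic numbers. It follows that the conjecture holds for Ricci-flat metrics on tori and nilmanifolds, where it fails in higher dimensions. We then prove the conjecture on every manifold other than an $S^2$-bundle, provided that the almost complex structure is tamed by a symplectic form or satisfies a weaker condition of the same kind. We also show that the square norm of $\nabla J$ must vanish somewhere, and we count the zeros of the Nijenhuis tensor. The conjecture in full generality is not settled.
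\end{abstract}

\section{Introduction}

Goldberg \cite{Go} conjectured that a compact almost K\"ahler Einstein manifold is K\"ahler. Sekigawa \cite{Sek} proved this for Riemannian metrics of non-negative scalar curvature; see \cite{AD} for a survey. For indefinite metrics the statement is false. Matsushita, Haze and Law \cite{MHL} found a Ricci-flat counterexample on the 8-torus, and counterexamples are also known in dimension six \cite{MLK}. The compact indefinite case was studied further by Sekigawa and Yamada \cite{SY}.

In dimension four an indefinite almost Hermitian metric has neutral signature $(2,2)$. Locally there are many strictly almost K\"ahler (that is, non-K\"ahler) Einstein structures of this signature, and some of them are even flat \cite{DDGMMV}. The existence of a compact one was left open by Davidov, Grantcharov and Mushkarov \cite[Section 5.4]{DGM}. The K\"ahler case is much better understood. Using Seiberg--Witten theory, Petean \cite{P} showed that a compact neutral K\"ahler--Einstein surface is a torus, a hyperelliptic surface, a primary Kodaira surface or a minimal ruled surface of genus at least two, apart from a possible exception in class $VII$.

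\medskip

In this paper we obtain restrictions on a compact counterexample. The difficulty is that $\|\nabla J\|^2$ has no sign, so Sekigawa's argument breaks down. We use positivity with respect to $J$ instead of positivity with respect to the metric. If $\omega$ is the K\"ahler form and $s$ the scalar curvature, then the class $2\pi c_1(J)-\frac s4[\omega]$ contains a closed form $\gamma$ which is non-negative on all complex lines. In the Riemannian case this was observed by LeBrun \cite{LeB}. What is special to the neutral case is that $\gamma$ and $\omega$ belong to opposite orientations, and that Sekigawa's integral formula becomes the inequality $c_1(J)\cdot[\gamma]\geq0$. These facts are proved in Section 2.

\medskip

In Section 3 we deduce that
$$2\chi+3\tau\geq-\frac{s^2}{32\pi^2}\,{\rm Vol}(M,g),$$
and that for $s\neq0$ equality characterizes the K\"ahler structures (Theorem \ref{ineq}). Hence no counterexample is compatible with an Einstein deformation of Petean's metrics on ruled surfaces. We also show that there is no Ricci-flat counterexample on the 4-torus or on any infra-nilmanifold (Theorem \ref{nil}). Thus the example of \cite{MHL} has no four-dimensional analog.

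\medskip

Section 4 contains the main result, Theorem \ref{main}. If $J$ is tamed by a symplectic form, then either the structure is K\"ahler or $M$ is an $S^2$-bundle over a surface. In the Ricci-flat case the only exceptional manifolds are $S^2\times S^2$ and $\mathbb{CP}^2\#\ov{\mathbb{CP}}{}^2$. The proof needs much less than taming: the hypothesis can fail only if a null-homologous positive current is supported in the set where the $*$-Ricci tensor is symmetric. As an application we show, with no additional hypothesis, that $\|\nabla J\|^2$ vanishes at some point (Theorem \ref{arm}). This is the neutral counterpart of a theorem of Armstrong \cite{Arm}.

\medskip

Finally, in Section 5 we prove that the zeros of the Nijenhuis tensor count positively wherever the $*$-Ricci tensor is not symmetric (Theorem \ref{zeros}). Under a non-degeneracy assumption this reduces the exceptional manifolds of Theorem \ref{main} to four. These results fall short of a proof of the whole conjecture, and we end by listing the cases which remain open.

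\section{Preliminaries}

Throughout, $M$ is a compact connected 4-manifold with a metric $g$ of signature $(2,2)$ and an almost complex structure $J$ such that $g(J\cdot,J\cdot)=g$ and the form $\omega=g(J\cdot,\cdot)$ is closed. We assume that $g$ is Einstein with scalar curvature $s$, and put $\lambda=s/4$. The manifold is oriented by $J$, and $\chi$, $\tau$ denote its Euler characteristic and signature. Thus $c_1=c_1(J)$ satisfies $c_1^2=2\chi+3\tau$.

Choose local $(1,0)$-forms $\theta^1,\theta^2$ with $g=|\theta^1|^2-|\theta^2|^2$ and set $\Omega=\theta^1\wedge\theta^2$. If $v$ is the volume form, then
$$\omega=\tfrac i2(\theta^1\wedge\ov\theta{}^1-\theta^2\wedge\ov\theta{}^2),\qquad \omega^2=-2v,\qquad \Omega\wedge\ov\Omega=4v.$$
In particular $\omega$ is a symplectic form on $\ov M$, the manifold $M$ with reversed orientation.

The forms $\omega$, ${\rm Re}\,\Omega$, ${\rm Im}\,\Omega$ span the bundle $\Lambda_-$ of anti-self-dual forms. The Levi-Civita connection preserves $\Lambda_-$ and the wedge product, so
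\begin{equation}\label{conn}
\nabla\omega=\ov a\otimes\Omega+a\otimes\ov\Omega,\qquad \nabla\Omega=iA\otimes\Omega+2a\otimes\omega
\end{equation}
for a complex 1-form $a$ and a real 1-form $A$. The structure is K\"ahler exactly when $a=0$. The form $iA$ defines a connection on the canonical bundle, so $F=dA$ represents $2\pi c_1$.

A local form has {\it weight} $m$ if it is multiplied by $e^{imt}$ when $\Omega$ is replaced by $e^{it}\Omega$. On such forms we put $D=d-imA\wedge$, so that $D^2=-imF\wedge$. Both $a$ and $\Omega$ have weight 1.

By (\ref{conn}), the equation $d\omega=0$ says that $a$ is of type $(0,1)$. Write $a=Z^1\ov\theta{}^1-Z^2\ov\theta{}^2$ and define
$$\varphi=Z^1\theta^2-Z^2\theta^1,\qquad u=|Z^1|^2-|Z^2|^2,\qquad P=i\varphi\wedge\ov\varphi,\qquad Q=i\ov a\wedge a.$$
Then
\begin{equation}\label{DOm}
D\Omega=2a\wedge\omega=i\varphi\wedge\ov\Omega ,
\end{equation}
so $\varphi$ has weight 2. Comparing the $(1,2)$-parts in (\ref{DOm}) gives
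\begin{equation}\label{nij}
(d\theta^j)^{0,2}=iZ^j\,\ov\Omega,\qquad j=1,2.
\end{equation}
Hence $Z=(Z^1,Z^2)$ is, up to a constant factor, the Nijenhuis tensor, viewed as a section of $T^{1,0}M\otimes\Lambda^{0,2}$. Where $Z\neq0$, the image of this tensor is the complex line $L=\ker\varphi$, and for $0\neq X\in L$ the number $g(X,X)$ has the sign of $u$. The function $u$ is a non-zero constant multiple of $\|\nabla J\|^2$.

The forms $P$ and $Q$ are globally defined non-negative $(1,1)$-forms of rank at most two. From their definitions,
\begin{equation}\label{PQ}
Q-P=2u\,\omega,\qquad P\wedge\omega=-Q\wedge\omega=2u\,v,\qquad P\wedge Q=4u^2v.
\end{equation}

\begin{lm}\label{curv}
There are functions $\psi$ and $w$, of weights $1$ and $2$, such that
\begin{equation}\label{Da}
Da=\psi\,\omega-iu\,\Omega+w\,\ov\Omega .
\end{equation}
The closed form $\gamma=F-\lambda\omega$ is given by
\begin{equation}\label{gam}
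\gamma=2P+i\ov\psi\,\Omega-i\psi\,\ov\Omega .
\end{equation}
In particular, $\gamma(X,JX)\geq0$ for all $X$, and $\gamma^2=8|\psi|^2v$, $\gamma\wedge\omega=4u\,v$.
\end{lm}

\pf Put $\Phi=F-2Q$. Differentiating (\ref{conn}), we find that the curvature of $\Lambda_-$ is
$$R\,\omega=D\ov a\otimes\Omega+Da\otimes\ov\Omega,\qquad R\,\Omega=i\Phi\otimes\Omega+2Da\otimes\omega .$$
Let ${\cal R}$ be the curvature operator, normalized so that ${\cal R}\omega$ is the Ricci form in the K\"ahler case. Under the identification $so(\Lambda_-)\cong\Lambda_-$, these formulas read ${\cal R}\omega=\Phi$ and ${\cal R}\Omega=2i\,Da$.

Since $g$ is Einstein, ${\cal R}$ preserves $\Lambda_-$. Its restriction to $\Lambda_-$ is symmetric and has trace $s/4=\lambda$. So $Da$ is a combination of $\omega$, $\Omega$, $\ov\Omega$. By (\ref{nij}) its $(2,0)$-part is $-iu\,\Omega$, which proves (\ref{Da}). The symmetry of ${\cal R}$ gives $\Phi\wedge\Omega=2i\,Da\wedge\omega=-4i\psi\,v$. Hence
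$$\Phi=k\,\omega+i\ov\psi\,\Omega-i\psi\,\ov\Omega$$
for a real function $k$, and the trace condition is $k+4u=\lambda$. Now (\ref{gam}) follows from $F=\Phi+2Q$ and (\ref{PQ}), and it implies the remaining assertions. \qed

The form $\Phi$ is the $*$-Ricci form. Therefore
$$S=\{x\in M:\ \psi(x)=0\}$$
is the set of points where the $*$-Ricci tensor is symmetric. Formula (\ref{gam}) is the neutral version of \cite[Proposition 2.1]{LeB}. The next identity is Sekigawa's formula \cite{Sek, SY} in our notation.

\begin{prop}\label{sek}
We have
\begin{equation}\label{int}
\int_M(|\psi|^2+\lambda u)\,v=\int_M(6u^2+2|w|^2)\,v .
\end{equation}
Consequently,
\begin{equation}\label{cg}
2\pi\,c_1\cdot[\gamma]=\int_M(4|\psi|^2+24u^2+8|w|^2)\,v .
\end{equation}
\end{prop}

\pf The 3-form $\ov a\wedge Da$ has weight zero, so it is globally defined, and
$$d(\ov a\wedge Da)=D\ov a\wedge Da+F\wedge Q.$$
By Lemma \ref{curv} and (\ref{PQ}),
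$$D\ov a\wedge Da=(-2|\psi|^2+4u^2+4|w|^2)\,v,\qquad F\wedge Q=(-2\lambda u+8u^2)\,v .$$
Stokes' theorem gives (\ref{int}). Since $F\wedge\gamma=(8|\psi|^2+4\lambda u)\,v$, identity (\ref{cg}) follows. \qed

\begin{lm}\label{deg}
Suppose that $\psi$, $u$ and $w$ vanish identically. If $s\neq0$, the structure is K\"ahler. If $s=0$, the bundle $\Lambda_-$ is flat and $F=\gamma=2P$.
\end{lm}

\pf We have $Da=0$, hence $F\wedge a=0$. Moreover $F=\lambda\omega+2Q$ and $Q\wedge a=0$, so $\lambda\,\omega\wedge a=0$. If $\lambda\neq0$, this gives $a=0$. If $\lambda=0$, then $\Phi=0$ and $Da=0$, so the curvature of $\Lambda_-$ vanishes. \qed

\section{A sharp inequality and Ricci-flat metrics on nilmanifolds}

\begin{thm}\label{ineq}
Every compact neutral almost K\"ahler Einstein $4$-manifold satisfies
\begin{equation}\label{vol}
2\chi+3\tau\geq-\frac{s^2}{32\pi^2}\,{\rm Vol}(M,g).
\end{equation}
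If $s\neq0$, equality holds if and only if the structure is K\"ahler. If $s=0$ and equality holds, then $\Lambda_-$ is flat and $\|\nabla J\|^2=0$.
\end{thm}

\pf We have $F^2-\lambda^2\omega^2=\gamma^2+2\lambda\,\gamma\wedge\omega=8(|\psi|^2+\lambda u)\,v$. Integrating and using (\ref{int}), we get
$$2\chi+3\tau+\frac{s^2}{32\pi^2}\,{\rm Vol}(M,g)=\frac4{\pi^2}\int_M(3u^2+|w|^2)\,v .$$
This proves (\ref{vol}). In the case of equality $u=w=0$, and then $\psi=0$ by (\ref{int}), so Lemma \ref{deg} applies. Conversely, $a=0$ implies $u=w=0$. \qed

\begin{cor}\label{deform}
Let $g_0$ be a neutral K\"ahler--Einstein metric of non-zero scalar curvature on a minimal ruled surface. Let $g$ be joined to $g_0$ by a smooth path of Einstein metrics. Then every almost K\"ahler structure with metric $g$, of either orientation, is K\"ahler.
\end{cor}

\pf Einstein metrics are critical points of the normalized total scalar curvature, so $s^2{\rm Vol}$ is constant along the path. Equality holds in (\ref{vol}) for $g_0$, hence also for $g$. Since $\tau=0$, it holds for both orientations. \qed

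For $s=0$, inequality (\ref{vol}) is opposite to the neutral Hitchin--Thorpe inequality $2\chi+3\tau\leq0$, which is known under restrictions on the algebraic type of the curvature \cite{ML}. We now treat the case of equality by the maximum principle.

\begin{thm}\label{nil}
Let $(M,g,J)$ be a compact Ricci-flat neutral almost K\"ahler $4$-manifold. If $2\chi+3\tau\leq0$ and $\pi_1(M)$ is virtually nilpotent, then the structure is K\"ahler. This applies in particular if $M$ is diffeomorphic to a torus, a hyperelliptic surface, a primary Kodaira surface or any other infra-nilmanifold.
\end{thm}

\pf Equality holds in (\ref{vol}), so $Da=0$ and $\Lambda_-$ is flat. Passing to a finite cover, we may assume that its holonomy group is a nilpotent subgroup of $SO_0(1,2)$. If this group is non-trivial, it has a non-trivial central element, and so lies in the one-parameter subgroup through that element. In either case it fixes a non-zero vector. Thus $\Lambda_-$ has a nowhere-vanishing parallel section
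$$\xi=f\omega+z\Omega+\ov z\,\ov\Omega ,$$
where $f$ is a real function on $M$ and $z$ has weight $-1$.

By (\ref{conn}), the equation $\nabla\xi=0$ means that $\ov\partial f=-2za$ and $Dz=-f\ov a$. Since $Da=0$, we obtain $i\,d\ov\partial f=2fQ$. Therefore
\begin{equation}\label{psh}
i\,\big(d\ov\partial f^2\big)^{1,1}=2i\,\partial f\wedge\ov\partial f+4f^2Q\geq0 .
\end{equation}
Wedge this with a positive $(1,1)$-form. The left-hand side becomes a second order elliptic operator without zeroth order term, applied to $f^2$. By the maximum principle $f^2$ is constant, so both terms on the right of (\ref{psh}) vanish. Thus $za=0$ and $fa=0$. Since $f$ and $z$ have no common zero, $a=0$.

Finally, an infra-nilmanifold has virtually nilpotent fundamental group and $\chi=\tau=0$. \qed

\section{Almost K\"ahler Einstein structures and ruled surfaces}

We shall use the following results on compact symplectic 4-manifolds $(X,\sigma)$.

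\begin{itemize}
\item[(A)] If $c_1(\sigma)\cdot[\sigma]>0$, then $(X,\sigma)$ is a symplectic blow-up, at zero or more points, of $\mathbb{CP}^2$ or of a symplectic $S^2$-bundle over a surface. In particular, it contains a sphere on which $c_1(\sigma)$ is positive \cite{Liu, OO, MS}.
\item[(B)] $X$ is not a connected sum of two manifolds with $b^+>0$ \cite{Ta}.
\item[(C)] If $X$ is an $S^2$-bundle over a surface, then up to diffeomorphism $\sigma$ is deformation equivalent to a form compatible with the fibration. In particular, $c_1(\sigma)$ takes the value 2 on some integral homology class \cite{LL}.
\end{itemize}

Denote by ${\cal C}$ the set of non-zero tangent vectors in the kernel of $\gamma$. By (\ref{gam}), these are the vectors $X\neq0$ at points of $S$ with $\varphi(X)=0$. At such a point they fill out the line $L$ if $Z\neq0$, and the whole tangent space if $Z=0$. We say that $J$ is {\it weakly tamed} if there is a closed real 2-form $\beta$ such that
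$$\beta(X,JX)>0\quad\mbox{for all }X\in{\cal C}.$$
Nothing is required of $\beta$ outside $S$. Clearly $J$ is weakly tamed if it is tamed by a symplectic form.

\begin{lm}\label{pert}
If $J$ is weakly tamed by $\beta$, then for all small $\varepsilon>0$ the form $\gamma+\varepsilon\beta$ is symplectic. It induces the orientation of $J$ and has first Chern class $c_1$. If $S=M$, it tames $J$.
\end{lm}

\pf Over $S$, the function $P(X,JX)$ is non-negative on non-zero vectors and vanishes exactly on ${\cal C}$. By compactness there is a constant $C>0$ such that $\beta+2CP$ tames $J$ along $S$, hence on an open neighbourhood $U$ of $S$. The $(1,1)$-part of $\gamma+\varepsilon\beta$ is
$$\varepsilon(\beta+2CP)^{1,1}+2(1-\varepsilon C)P .$$
So $\gamma+\varepsilon\beta$ tames $J$ on $U$ whenever $0<\varepsilon<1/C$.

Fix a positive $(1,1)$-form $\kappa$ on $M$ and consider $\gamma+\varepsilon\beta+t\kappa$ for $t\geq0$. On $U$ all these forms tame $J$. On the compact set $M\setminus U$ we have
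$$(\gamma+t\kappa)^2\geq8|\psi|^2v+t^2\kappa^2\geq c\,(1+t^2)\,v$$
for some $c>0$, while $|(\gamma+t\kappa)\wedge\beta|$ is bounded by a constant times $1+t$. Hence, for small $\varepsilon$, the square of $\gamma+\varepsilon\beta+t\kappa$ is positive on $M$ for every $t\geq0$. After rescaling, this is a homotopy of non-degenerate forms from $\gamma+\varepsilon\beta$ to $\kappa$. \qed

\begin{thm}\label{main}
Let $(M,g,J)$ be a compact neutral almost K\"ahler Einstein $4$-manifold, and suppose that $J$ is weakly tamed. Then either the structure is K\"ahler, or $M$ is diffeomorphic to an $S^2$-bundle over a surface. If $g$ is Ricci-flat, then either the structure is K\"ahler, or $M$ is diffeomorphic to $S^2\times S^2$ or $\mathbb{CP}^2\#\ov{\mathbb{CP}}{}^2$.
\end{thm}

\pf Assume that the structure is not K\"ahler, and let $\sigma=\gamma+\varepsilon\beta$ be as in Lemma \ref{pert}.

We first show that $c_1\cdot[\gamma]>0$. Otherwise $\psi=u=w=0$ by (\ref{cg}). Then Lemma \ref{deg} shows that $s=0$, $\Lambda_-$ is flat and $F=2P$. In this case $S=M$, so $\sigma$ tames $J$. Since $P$ is non-negative and not identically zero,
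$$c_1\cdot[\sigma]=\frac1\pi\int_MP\wedge\sigma>0 .$$
By (A), there is a sphere in $M$ on which $c_1$ is positive. But the pull-back of $\Lambda_-$ to a sphere is a trivial flat bundle of signature $(2,1)$, and every positive definite plane subbundle of it is trivial. The canonical bundle is such a subbundle, namely the one spanned by ${\rm Re}\,\Omega$ and ${\rm Im}\,\Omega$. This is a contradiction.

Thus $c_1\cdot[\gamma]>0$, and so $c_1(\sigma)\cdot[\sigma]>0$ for small $\varepsilon$. By (A), $M$ is diffeomorphic to $Y\#\,l\,\ov{\mathbb{CP}}{}^2$, where $Y$ is $\mathbb{CP}^2$ or an $S^2$-bundle.

Now, as in \cite{P}, we use the symplectic form $\omega$ on $\ov M=\ov Y\#\,l\,\mathbb{CP}^2$. It gives $b^+(\ov M)>0$, so $M\neq\mathbb{CP}^2$. By (B), we have $l=0$ if $Y$ is an $S^2$-bundle, and $l=1$ if $Y=\mathbb{CP}^2$. In both cases $M$ is an $S^2$-bundle.

If $s=0$, then $[\gamma]=2\pi c_1$, so $c_1^2>0$. For an $S^2$-bundle over a surface of genus $h$ we have $c_1^2=8(1-h)$. Hence $h=0$. \qed

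The next proposition describes how restrictive the hypothesis is. Its first part is an instance of Sullivan's duality argument \cite{Su}.

\begin{prop}\label{when}
$(i)$ If $J$ is not weakly tamed, there is a non-zero exact current
$$T(\alpha)=\int_{\cal C}\alpha(X,JX)\,d\mu(X),$$
where $\mu$ is a compactly supported positive measure on ${\cal C}$. In particular, $T$ is supported in $S$.

$(ii)$ $J$ is weakly tamed if $\|\nabla J\|^2$ is positive on $S$, or negative on $S$.

$(iii)$ $J$ is weakly tamed if $S$ is a smooth closed surface and no non-trivial combination of its $J$-holomorphic components with non-negative coefficients is homologous to zero.
\end{prop}

\pf $(i)$ Consider the currents of this form for which $\mu$ is a probability measure on the vectors of ${\cal C}$ of unit length in an auxiliary Riemannian metric. They form a compact convex set, and none of them is zero, since each is positive on $\kappa$. Suppose this set does not meet the closed subspace of exact currents. Then the Hahn--Banach theorem gives a smooth 2-form which is positive on the set and annihilates the subspace. This form is closed and weakly tames $J$.

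$(ii)$ For $X\in{\cal C}$, the number $\omega(X,JX)=g(X,X)$ has the sign of $u$. So we can take $\beta=\omega$ or $\beta=-\omega$.

$(iii)$ Suppose that there is a current $T$ as in $(i)$. It is closed, has finite mass and is supported in $S$. By the constancy theorem \cite[4.1.31]{Fed}, it is a real linear combination of oriented components of $S$. Since $T$ is positive of bidimension $(1,1)$, every component which occurs is $J$-holomorphic and has a positive coefficient. This contradicts the assumption. \qed

In the Riemannian case, Armstrong \cite{Arm} proved that $\nabla J$ has a zero, by means of the Hitchin--Thorpe inequality. That inequality is not available here, but Theorem \ref{main} can replace it.

\begin{thm}\label{arm}
On every compact neutral almost K\"ahler Einstein $4$-manifold there is a point at which $\|\nabla J\|^2=0$.
\end{thm}

\pf Suppose that $u$ has no zeros. Then the structure is not K\"ahler, and $J$ is weakly tamed by Proposition \ref{when}$(ii)$. By Theorem \ref{main}, $M$ is an $S^2$-bundle, and hence so is $\ov M$.

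We have $TM=L\oplus L^\perp$, where the two complex line bundles are definite of opposite signs. The section $Z$ trivializes $L\otimes\Lambda^{0,2}$, so $c_1(L)=-c_1$ and $c_1(L^\perp)=2c_1$. Reversing $J$ on the negative definite summand gives an almost complex structure compatible with $\omega$ in the usual, positive sense. Therefore $c_1(\omega)=\pm3c_1$. This class is divisible by 3, which contradicts (C). \qed

\section{Zeros of the Nijenhuis tensor}

For the $S^2$-bundles left by Theorem \ref{main}, we obtain a further restriction by counting the zeros of $Z$.

\begin{thm}\label{zeros}
Every zero of the Nijenhuis tensor at which the $*$-Ricci tensor is not symmetric is non-degenerate and has index $+1$. If there are no other zeros, then their number is $5\chi+6\tau$. In particular, $5\chi+6\tau\geq0$ in this case.
\end{thm}

\pf Apply $D$ to the identity $2a\wedge\omega=i\varphi\wedge\ov\Omega$. Using (\ref{DOm}) and (\ref{Da}), we get $(D\varphi)^{2,0}=i\psi\,\Omega$. Put $\zeta=(D\varphi)^{1,1}$. By (\ref{gam}) and (\ref{DOm}), the $(1,2)$-part of the equation $d\gamma=0$ is
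$$2\zeta\wedge\ov\varphi=D\psi\wedge\ov\Omega-3i\,\ov\psi\,\varphi\wedge\ov\Omega .$$
Since $d(\psi\ov\Omega)=D\psi\wedge\ov\Omega-i\psi\,\ov\varphi\wedge\Omega$, this can be rewritten as
\begin{equation}\label{key}
2\,\ov\varphi\wedge D\varphi=d(\psi\ov\Omega)+3i\psi\,\ov\varphi\wedge\Omega-3i\,\ov\psi\,\varphi\wedge\ov\Omega .
\end{equation}

Let $x$ be a zero of $Z$. At $x$ we have $\varphi=0$ and $D\varphi=i\psi\,\Omega+\zeta$. Taking the exterior derivative of (\ref{key}) at $x$, we obtain $8|\psi|^2v+2\zeta\wedge\ov\zeta=24|\psi|^2v$, that is,
\begin{equation}\label{zz}
\zeta\wedge\ov\zeta=8|\psi|^2v .
\end{equation}
The $(1,1)$-part of (\ref{Da}) shows that at $x$
$$dZ^j=c\,\theta^j+\eta^j,\qquad c=\tfrac i2\psi ,$$
where the $\eta^j$ are $(0,1)$-forms. Then $\zeta=\eta^1\wedge\theta^2+\theta^1\wedge\eta^2$. Writing $\eta^1\wedge\eta^2=\delta\,\ov\Omega$, we have
$$dZ^1\wedge dZ^2=c^2\,\Omega+c\,\zeta+\delta\,\ov\Omega .$$
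Hence, by (\ref{zz}),
$$dZ^1\wedge dZ^2\wedge d\ov Z{}^1\wedge d\ov Z{}^2=\big(\tfrac94|\psi|^4+4|\delta|^2\big)\,v .$$
This is positive if $\psi(x)\neq0$, which proves the first assertion. The second follows from
$$c_2(T^{1,0}M\otimes\Lambda^{0,2})=c_2+2c_1^2=5\chi+6\tau .$$
\qed

\begin{cor}\label{four}
Let $(M,g,J)$ be a compact neutral almost K\"ahler Einstein $4$-manifold. Suppose that $J$ is weakly tamed and that $\nabla J\neq0$ at every point of $S$. Then $M$ is one of the four $S^2$-bundles over $S^2$ or $T^2$.
\end{cor}

\pf A K\"ahler structure has $S=M$ and $\nabla J=0$, so the given one is not K\"ahler. By Theorem \ref{main}, $M$ is an $S^2$-bundle over a surface of some genus $h$. Theorem \ref{zeros} gives $20(1-h)\geq0$. \qed

\begin{rem}\rm
Two cases of the conjecture remain open. The first is that of $S^2$-bundles. There a counterexample with $s\neq0$ must satisfy (\ref{vol}) strictly. If the base has genus at least two, it must also have a point where $\nabla J=0$ and the $*$-Ricci tensor is symmetric. The second is that of structures which are not weakly tamed, and which therefore carry a current as in Proposition \ref{when}$(i)$. Our arguments exclude these only in the situations of Section 3.
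\end{rem}

\end{document}
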